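# A short proof of the oracle property of the maximum marginal likelihood estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the theorem of Rousseau and Szabó which places the maximum marginal likelihood estimator of a hyper-parameter in an oracle set with probability tending to one. We prove it by bounding a single integral, from below by Jensen's inequality and from above by subadditivity of the minimum. No deviation bound for a marginal likelihood is needed, and no global test is constructed. The argument covers the theorem in its full generality and leaves one of its hypotheses unused. We also obtain the contraction rate of the empirical Bayes posterior by the same method.

## 1. Introduction

Priors on large parameter spaces usually come in families $\{\Pi_\lambda\}$, and the behaviour of the posterior can depend strongly on the hyper-parameter $\lambda$. A common empirical Bayes choice is the maximum marginal likelihood estimator (MMLE)

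$$\hat\lambda_n\in\operatorname*{argmax}_{\lambda\in\Lambda_n}\bar m_\lambda(\mathbf x_n),\qquad \bar m_\lambda=\int_\Theta p_\theta\,d\Pi_\lambda(\theta),$$

where $p_\theta$ is the density of the observations $\mathbf x_n$.

The parametric case was studied by Petrone, Rousseau and Scricciolo [11]. Donnet et al. [2] obtained contraction rates when the selected hyper-parameter is known to lie in a given set. Rousseau and Szabó [12, Theorem 2.1] identified such a set for the MMLE in general models: it consists of the $\lambda$ whose small ball rate is nearly the best in the family. Their approach has recently been carried over to nonlinear inverse problems [6].

Shorter arguments exist for related statements. Zhang and Gao [15] obtain contraction rates by a variational argument when the hyper-parameter is discrete, and by decomposing the prior for certain continuous families. Ohn et al. [10] give a lighter analysis but leave open its extension to the standard likelihood. These results do not contain the theorem of [12], and we know of no simpler proof of that theorem than the original.

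That proof separates the marginal likelihoods by a deterministic threshold. A second moment lemma [4, Lemma 10] shows that the marginal likelihood of a good value $\lambda_0$ exceeds the threshold with high probability. To keep all the bad values below it, local tests are combined into global ones, the two kinds of error are followed separately, and Markov's inequality is applied to a decomposition of the supremum.

In this paper we prove neither of these deviation bounds. More precisely, let $A$ be the event that the MMLE is outside the oracle set, let $p_0$ be the true density, and consider

$$I=\int_A p_0\wedge\bar m_{\lambda_0}\,d\mu. \tag{1.1}$$

By Jensen's inequality, $I$ can be very small only if $A$ is unlikely. On the other hand, on $A$ the function $\bar m_{\lambda_0}$ lies below the marginal likelihood of a bad hyper-parameter. Since the minimum is subadditive, $I$ is then at most a sum over the covers supplied by the hypotheses, and each term is bounded directly by a hypothesis. These covers are what we keep from [12]. The threshold, the second moment lemma, the combination of tests and the Markov step all disappear.

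The tools are classical. The integral of a minimum of densities is Le Cam's testing affinity [9], and our lower bound is a form of the Bretagnolle–Huber inequality [1] restricted to an event. Summing a subadditive function of the integrated likelihood over a cover is the idea of the square root method of Walker [13] and Walker, Lijoi and Prünster [14]. Covering shell by shell goes back to Le Cam [8]; see also [3]. Closest in spirit is Kleijn's remote contiguity [7], which transfers bounds from a prior predictive distribution to the true one. For fixed priors it is known that first moments of the log-likelihood ratio can suffice; see [5, Chapters 6 and 8]. Our contribution is to apply these ideas to (1.1).

The results are stated in Section 2 and proved in Section 3. The proofs use no result from the works cited above.

### 1.1. Notations and setup

The parameter $\theta$ belongs to a Banach space $(\Theta,\|\cdot\|)$. The observation $\mathbf x_n\in\mathcal X_n$ has density $p_\theta$ with respect to a $\sigma$-finite measure $\mu$. No independence is assumed, and we often suppress the index $n$. We write $p_0,P_0,E_0$ for the density, law and expectation at the true value $\theta_0$, and $\Pi_\lambda(\cdot\mid\mathbf x_n)$ for the posterior. Set

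$$Z_\theta=\log(p_0/p_\theta),\qquad \mathrm{KL}(\theta)=E_0Z_\theta,\qquad V(\theta)=\operatorname{Var}_0Z_\theta .$$

A test is a statistic with values in $[0,1]$. We denote by $N(\epsilon,S,d)$ the least number of closed $d$-balls of radius $\epsilon$ that cover $S$. Centres are always taken in the set being covered, as in the proof in [12], since tests and sieves are attached to them. All sets and functions that are integrated are assumed to be (jointly) measurable.

## 2. Asymptotic behaviour of the MMLE and of the associated posterior

We recall the setting of [12]. Fix $K>0$ and $\tilde c_0\ge1$. For $\lambda\in\Lambda_n$, the rate $\epsilon_n(\lambda)$ and the ball $B_n(\lambda)=\{\|\theta-\theta_0\|\le K\epsilon_n(\lambda)\}$ are required to satisfy

$$e^{-\tilde c_0n\epsilon_n(\lambda)^2}\le\Pi_\lambda(B_n(\lambda))\le e^{-n\epsilon_n(\lambda)^2/\tilde c_0}. \tag{2.1}$$

Given $m_n\to\infty$, let $\epsilon_{n,0}^2$ be the infimum of those values $\epsilon_n(\lambda)^2$ that are at least $m_n(\log n)/n$, or $m_n(\log n)/n$ if there are none. We shall use only that $n\epsilon_{n,0}^2\to\infty$. For $M_n\to\infty$, the oracle set is

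$$\Lambda_0=\{\lambda\in\Lambda_n:\ \epsilon_n(\lambda)\le M_n\epsilon_{n,0}\}.$$

As in [2, 11, 12], let $\psi_{\lambda,\lambda'}:\Theta\to\Theta$ be maps carrying $\Pi_\lambda$ to $\Pi_{\lambda'}$. Given a loss $\rho$ on $\Lambda_n$ and a radius $u_n$, put

$$q_\lambda^\theta=\sup_{\lambda':\,\rho(\lambda,\lambda')\le u_n}p_{\psi_{\lambda,\lambda'}(\theta)},\qquad dQ_\lambda^\theta=q_\lambda^\theta\,d\mu,\qquad N_n(\,\cdot\,)=N(u_n,\,\cdot\,,\rho).$$

The first two assumptions involve a sequence $w_n\to\infty$, constants $c_1,\zeta\in(0,1)$ and a semi-metric $d$. They are required for all large $n$, uniformly in $\lambda\in\Lambda_n\setminus\Lambda_0$.

- **(A1)** There are sets $\Theta_n(\lambda)\subset\Theta$ such that
$$\sup_{\theta\in\Theta_n(\lambda)\cap B_n(\lambda)}Q_\lambda^\theta(\mathcal X_n)\le e^{o(1)\,n\epsilon_n(\lambda)^2},\qquad \int_{\Theta_n(\lambda)^c}Q_\lambda^\theta(\mathcal X_n)\,d\Pi_\lambda(\theta)\le e^{-nw_n^2\epsilon_{n,0}^2}.$$

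- **(A2)** Each $\theta\in\Theta_n(\lambda)$ admits a test $\phi_\theta$ with
$$E_0\phi_\theta\le e^{-c_1nd^2(\theta,\theta_0)},\qquad \sup_{\theta':\,d(\theta,\theta')\le\zeta d(\theta,\theta_0)}Q_\lambda^{\theta'}(1-\phi_\theta)\le e^{-c_1nd^2(\theta,\theta_0)}. \tag{2.2}$$
Moreover, there is a radius $r=r_n(\lambda)\ge w_n\epsilon_{n,0}$, written $c(\lambda)\epsilon_n(\lambda)$ in [12], such that
$$\Theta_n(\lambda)\setminus B_n(\lambda)\subset\{d(\theta,\theta_0)>r\} \tag{2.3}$$
and
$$\log N\big(\zeta u,\ \Theta_n(\lambda)\cap\{u\le d(\theta,\theta_0)\le2u\},\ d\big)\le c_1nu^2/2\qquad\text{for all }u\ge r. \tag{2.4}$$

The last assumption concerns one good hyper-parameter.

- **(B1)** For some constants $M_1,M_2$ there is $\lambda_0\in\Lambda_0$ with $\epsilon_n(\lambda_0)\le M_1\epsilon_{n,0}$ such that $\mathrm{KL}(\theta)$ and $V(\theta)$ are at most $M_2^2n\epsilon_n(\lambda_0)^2$ on $B_n(\lambda_0)$.

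### 2.1. Location of the MMLE and posterior concentration rate

The main result is Theorem 2.1 of [12], here with a bound on the error probability.

**Theorem 2.1.** *Suppose that (A1), (A2) and (B1) hold, that $w_n=o(M_n)$, and that $\log N_n(\Lambda_n\setminus\Lambda_0)=o(nw_n^2\epsilon_{n,0}^2)$. Then*

$$P_0(\hat\lambda_n\notin\Lambda_0)=O(w_n^{-2})\longrightarrow0 .$$

*The conclusion remains true if the bound on $V$ is removed from (B1).*

The proof is in Section 3.1. To pass to the posterior one needs similar assumptions inside the oracle set. Let $r_n=MM_n\epsilon_{n,0}$ for a constant $M>0$. The following are required for all large $n$, uniformly in $\lambda\in\Lambda_0$.

- **(C1)** For a sufficiently large constant $c_2$, there are sets $\Theta_n(\lambda)$ with $\int_{\Theta_n(\lambda)^c}Q_\lambda^\theta(\mathcal X_n)\,d\Pi_\lambda(\theta)\le e^{-c_2n\epsilon_{n,0}^2}$.
- **(C2)** These sets satisfy (2.2), and (2.4) with $r=r_n$.
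- **(C3)** For some constant $C_0$, we have $d(\theta,\psi_{\lambda,\lambda'}(\theta))\le C_0r_n$ whenever $\theta\in\Theta_n(\lambda)$, $d(\theta,\theta_0)\le r_n$ and $\rho(\lambda,\lambda')\le u_n$.

**Corollary 2.1.** *Suppose that $P_0(\hat\lambda_n\in\Lambda_0)\to1$, that (B1) and (C1)–(C3) hold, and that $\log N_n(\Lambda_0)\le c_3n\epsilon_{n,0}^2$ for some constant $c_3$. Then*

$$E_0\,\Pi_{\hat\lambda_n}\big(d(\theta,\theta_0)>(1+C_0)r_n\mid\mathbf x_n\big)\longrightarrow0 .$$

This is Corollary 2.1 of [12] with one change. We impose (C3) up to the radius $r_n$ at which the entropy bound starts, whereas [12] states it up to $M_n\epsilon_{n,0}$. Our condition asks for more only when $M>1$.

## 3. Proofs

Throughout, $n$ is large. Put $B=B_n(\lambda_0)$ and $a=Cn\epsilon_{n,0}^2$, where $C=M_1^2(M_2^2\vee\tilde c_0)$. By (2.1) and (B1),

$$\Pi_{\lambda_0}(B)\ge e^{-a},\qquad \mathrm{KL}(\theta)\le a\quad\text{for }\theta\in B. \tag{3.1}$$

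### 3.1. Proof of Theorem 2.1

Let $A=\{\hat\lambda_n\notin\Lambda_0\}$ and $\gamma=P_0(A)$. We may assume $\gamma>0$. We bound the integral $I$ of (1.1) from both sides.

*Lower bound.* Let $\theta\in B$. Since $z^+\le z+e^{-z}$ and $E_0e^{-Z_\theta}\le1$, we have $E_0Z_\theta^+\le a+1$. Jensen's inequality under $P_0(\cdot\mid A)$ gives

$$\int_Ap_0\wedge p_\theta\,d\mu=\gamma\,E_0\big[e^{-Z_\theta^+}\mid A\big]\ge\gamma\,e^{-(a+1)/\gamma}.$$

Now $p_0\wedge\bar m_{\lambda_0}\ge\int_B p_0\wedge p_\theta\,d\Pi_{\lambda_0}(\theta)$, because the right side is at most $p_0$ and at most $\bar m_{\lambda_0}$. Using Fubini's theorem and $e^{-1/\gamma}\le\gamma\le1$, we get

$$I\ge e^{-a}\,\gamma\,e^{-(a+1)/\gamma}\ge e^{-(2a+2)/\gamma}. \tag{3.2}$$

*Upper bound.* For $S\subset\Theta$ define

$$\nu_\lambda(S)=\int\Big(p_0\wedge\int_Sq_\lambda^\theta\,d\Pi_\lambda(\theta)\Big)\,d\mu .$$

Nonnegative numbers satisfy $x\wedge\sum_iy_i\le\sum_i(x\wedge y_i)$, so the monotone set function $\nu_\lambda$ is countably subadditive. They also satisfy $x\wedge y\le\phi x+(1-\phi)y$ for $\phi\in[0,1]$, so for every test $\phi$,

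$$\nu_\lambda(S)\le E_0\phi+\int_SQ_\lambda^\theta(1-\phi)\,d\Pi_\lambda(\theta). \tag{3.3}$$

Let $G$ be the set of centres of a minimal $u_n$-cover of $\Lambda_n\setminus\Lambda_0$. At each point of $A$ some $\lambda\in G$ has $\rho(\lambda,\hat\lambda_n)\le u_n$, and at that point

$$\bar m_{\lambda_0}\le\bar m_{\hat\lambda_n}=\int p_{\psi_{\lambda,\hat\lambda_n}(\theta)}\,d\Pi_\lambda(\theta)\le\int q_\lambda^\theta\,d\Pi_\lambda(\theta).$$

Hence $I\le\sum_{\lambda\in G}\nu_\lambda(\Theta)$.

Fix $\lambda\in G$, and write $t=nw_n^2\epsilon_{n,0}^2$ and $\kappa=(c_1\wedge\tilde c_0^{-1})/2$. Since $\lambda\notin\Lambda_0$ and $w_n\le M_n$, we have $n\epsilon_n(\lambda)^2\ge t$. Taking $\phi=0$ in (3.3), we obtain from (A1) and (2.1)

$$\nu_\lambda(\Theta_n(\lambda)^c)\le e^{-t},\qquad \nu_\lambda(\Theta_n(\lambda)\cap B_n(\lambda))\le e^{(o(1)-1/\tilde c_0)\,n\epsilon_n(\lambda)^2}\le e^{-\kappa t}. \tag{3.4}$$

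For $u\ge r$, the shell in (2.4) is covered by at most $e^{c_1nu^2/2}$ balls of radius $\zeta u$, whose centres $\theta$ satisfy $d(\theta,\theta_0)\ge u$. By (2.2) and (3.3) with $\phi=\phi_\theta$, the value of $\nu_\lambda$ on each ball is at most $2e^{-c_1nu^2}$. Summing over $u=r,2r,3r,\dots$ and using $nr^2\ge t\to\infty$ gives

$$\nu_\lambda\big(\Theta_n(\lambda)\cap\{d(\theta,\theta_0)>r\}\big)\le\sum_{j\ge1}2e^{-c_1nj^2r^2/2}\le4e^{-c_1nr^2/2}. \tag{3.5}$$

By (2.3), the three sets in (3.4) and (3.5) cover $\Theta$. Thus $\nu_\lambda(\Theta)\le6e^{-\kappa t}$ and $I\le6|G|e^{-\kappa t}$.

*Conclusion.* Compare this with (3.2) and take logarithms. Since $\log|G|=o(t)$,

$$\gamma\le\frac{2a+2}{\kappa t-\log(6|G|)}=O(w_n^{-2}).\qquad\blacksquare$$

**Remark 3.1.** The proof also covers the variants of the hypotheses proposed in [12].

- Assumption (B1) enters only through (3.1). So $B$ may be any subset of $B_n(\lambda_0)$ of prior mass at least $e^{-O(n\epsilon_{n,0}^2)}$, after enlarging $C$.
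- The term $o(1)$ in (A1) may be any constant below $1/\tilde c_0$, after decreasing $\kappa$.
- Under the sliced condition (A2 bis) of [12], one sums over its slices in (3.5). That condition states that the resulting series is $O(e^{-t})$.

### 3.2. Proof of Corollary 2.1

Let $D=\{d(\theta,\theta_0)>(1+C_0)r_n\}$. We replace the indicator of $A$ in (1.1) by a posterior probability, setting

$$h=\mathbf 1\{\hat\lambda_n\in\Lambda_0\}\,\Pi_{\hat\lambda_n}(D\mid\mathbf x_n),\qquad J=\int h\,(p_0\wedge\bar m_{\lambda_0})\,d\mu .$$

It suffices to show that $E_0h\to0$.

For $\theta\in B$ we have $V(\theta)\le a$, so $P_0(Z_\theta>2a)\le1/a$ by Chebyshev's inequality. Hence $\int h\,(p_0\wedge p_\theta)\,d\mu\ge e^{-2a}(E_0h-1/a)^+$. Integrating over $B$ as before gives

$$E_0h\le1/a+e^{3a}J .$$

Let $G_0$ be the set of centres of a minimal $u_n$-cover of $\Lambda_0$, and put $S_\lambda=\Theta_n(\lambda)^c\cup\{d(\theta,\theta_0)>r_n\}$. Where $\hat\lambda_n\in\Lambda_0$, choose $\lambda\in G_0$ with $\rho(\lambda,\hat\lambda_n)\le u_n$. By (C3) and the triangle inequality, $\psi_{\lambda,\hat\lambda_n}^{-1}(D)\subset S_\lambda$. Therefore

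$$h\,\bar m_{\lambda_0}\le h\,\bar m_{\hat\lambda_n}=\int_Dp_\theta\,d\Pi_{\hat\lambda_n}(\theta)\le\int_{S_\lambda}q_\lambda^\theta\,d\Pi_\lambda(\theta).$$

Since also $hp_0\le p_0$, we have $J\le\sum_{\lambda\in G_0}\nu_\lambda(S_\lambda)$. By (C2), the bound (3.5) holds with $r=r_n$. Taking $c_2\ge c_3+4C$ in (C1) and using $M_n\to\infty$, we find

$$J\le e^{c_3n\epsilon_{n,0}^2}\big(e^{-c_2n\epsilon_{n,0}^2}+4e^{-c_1nr_n^2/2}\big)\le5e^{-4a}.$$

Thus $E_0h\le1/a+5e^{-a}\to0$. $\blacksquare$

## References

[1] Bretagnolle, J. and Huber, C. (1979). Estimation des densités: risque minimax. *Z. Wahrsch. Verw. Gebiete* **47**, 119–137.

[2] Donnet, S., Rivoirard, V., Rousseau, J. and Scricciolo, C. (2018). Posterior concentration rates for empirical Bayes procedures with applications to Dirichlet process mixtures. *Bernoulli* **24**, 231–256.

[3] Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. *Ann. Statist.* **28**, 500–531.

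[4] Ghosal, S. and van der Vaart, A. W. (2007). Convergence rates of posterior distributions for noniid observations. *Ann. Statist.* **35**, 192–223.

[5] Ghosal, S. and van der Vaart, A. W. (2017). *Fundamentals of Nonparametric Bayesian Inference*. Cambridge University Press.

[6] Giordano, M. and Szabó, B. (2026). On adaptive posterior contraction rates in Bayesian nonlinear statistical inverse problems. arXiv:2612.42746.

[7] Kleijn, B. J. K. (2017). On the frequentist validity of Bayesian limits. arXiv:1611.08444.

[8] Le Cam, L. (1973). Convergence of estimates under dimensionality restrictions. *Ann. Statist.* **1**, 38–53.

[9] Le Cam, L. (1986). *Asymptotic Methods in Statistical Decision Theory*. Springer.

[10] Ohn, I., Fan, S., Jun, J. and Lin, L. (2026). Early-stopped aggregation: Adaptive inference with computational efficiency. arXiv:2604.14404.

[11] Petrone, S., Rousseau, J. and Scricciolo, C. (2014). Bayes and empirical Bayes: do they merge? *Biometrika* **101**, 285–302.

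[12] Rousseau, J. and Szabó, B. (2017). Asymptotic behaviour of the empirical Bayes posteriors associated to maximum marginal likelihood estimator. *Ann. Statist.* **45**, 833–865. arXiv:1504.04814.

[13] Walker, S. G. (2004). New approaches to Bayesian consistency. *Ann. Statist.* **32**, 2028–2043.

[14] Walker, S. G., Lijoi, A. and Prünster, I. (2007). On rates of convergence for posterior distributions in infinite-dimensional models. *Ann. Statist.* **35**, 738–746.

[15] Zhang, F. and Gao, C. (2020). Convergence rates of empirical Bayes posterior distributions: A variational perspective. arXiv:2009.03969.
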